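# A short proof of the gradient potential estimates for measure data problems with irregular obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byun, Song and Youn proved pointwise potential estimates for the flux $A(Du)$ in obstacle problems with measure data, a $W^{1,p}$ obstacle and $1<p\le 2-1/n$. We give a short proof of a stronger statement, valid for all $p>1$. One test function turns the obstacle into a measure of controlled mass. A truncation around a median then compares the solution with a single $A$-harmonic function. The only regularity theorem used is the classical $C^{1,\alpha}$ estimate for $\operatorname{div}A(Dv)=0$.

## 1. Introduction

### Setting and result

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Let $1<p<\infty$, $s\ge0$ and $0<\nu\le L$. The field $A:\mathbb R^n\to\mathbb R^n$ is continuous, is $C^1$ away from the origin, and satisfies

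$$
|A(z)|+|\partial A(z)|(|z|^2+s^2)^{\frac12}\le L(|z|^2+s^2)^{\frac{p-1}2},\qquad
\partial A(z)\xi\cdot\xi\ge\nu(|z|^2+s^2)^{\frac{p-2}2}|\xi|^2. \tag{1}
$$

Fix an obstacle $\psi\in W^{1,p}(\Omega)$. An *energy solution* with datum $f\in L^1(\Omega)$ is a function $u\in W^{1,p}(\Omega)$ with $u\ge\psi$ and

$$
\int_\Omega A(Du)\cdot D\phi\ge\int_\Omega f\phi
\quad\text{for all }\phi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)\text{ with }u+\phi\ge\psi. \tag{2}
$$

For a finite signed measure $\mu$, we consider *limits of approximating solutions* of the obstacle problem $OP(\psi;\mu)$, as in [15] and [6, Definition 1.1]. The gradient $Du$ of such a solution is defined through truncations and need not be integrable. We use only the following part of the definition: there are energy solutions $u_i$ with data $f_i$ such that

$$
\int_\Omega|Du_i-Du|^{p-1}\to0,\qquad
\limsup_{i\to\infty}\int_B|f_i|\le|\mu|(\overline B)\quad\text{for all balls }B\subset\Omega. \tag{3}
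$$

Write $(g)_B$ for the mean of $g$ on $B$, and $\|g\|_{q,B}=\big((|g|^q)_B\big)^{1/q}$ for $q>0$. Put

$$
F=A(Du),\qquad G=A(D\psi),\qquad p'=\frac p{p-1},\qquad m=\max\{2,p'\}.
$$

Fix $x_0\in\Omega$, write $B_r=B_r(x_0)$, and define

$$
E(r)=\|F-(F)_{B_r}\|_{1,B_r},\qquad
\omega(r)=\|G-(G)_{B_r}\|_{m,B_r},\qquad
\mathcal D(r)=\frac{|\mu|(B_r)}{r^{n-1}}+\omega(r).
$$

**Theorem.** *Let $1<p<\infty$ and $0<\kappa\le1$. Let $u$ be a limit of approximating solutions of $OP(\psi;\mu)$, and let $B_R\subset\Omega$.*

*(a) If $\mathcal D(r)\to0$ as $r\to0$, then $E(r)\to0$.*

*(b) If $\int_0^R\mathcal D(r)\,dr/r<\infty$, then there is $F_0\in\mathbb R^n$ such that $\|F-F_0\|_{1,B_r}\to0$ as $r\to0$. Moreover, for every $\xi\in\mathbb R^n$,*

$$
|F_0-\xi|\le C\|F-\xi\|_{\kappa,B_R}+C\int_0^R\mathcal D(r)\,\frac{dr}r. \tag{4}
$$

Here and below, the positive constants $C,c$ and those implicit in $\approx$ depend only on $n,p,\nu,L,\kappa$. The part of the integral in (4) that involves $\mu$ is the truncated Riesz potential $\mathbf I_1^\mu(x_0,R)$.

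### Previous results

For equations without an obstacle, gradient bounds by $\mathbf I^\mu_1$ are due to Mingione for $p=2$ [13], Duzaar and Mingione for $2-1/n<p<2$ [9], and Kuusi and Mingione for $p>2$ [10]. Dong and Zhu [8] reached $p>\frac{3n-2}{2n-1}$, and Nguyen and Phuc [14] covered the remaining range.

For obstacle problems, Scheven [15] proved gradient potential estimates when $\psi\in W^{2,1}$ and $\operatorname{div}A(D\psi)\in L^1$. Byun, Song and Youn treated $W^{1,p}$ obstacles, first for $p>2-1/n$ [5] and then for $1<p\le2-1/n$ [6, Theorems 1.2 and 1.3]. The latter is the result reproved here. I know of no other proof of it. The recent papers [16] and [11] concern, respectively, $p\ge2$ with $W^{2,1}$ obstacles, and gradient continuity without measure data.

The proof in [6] passes through three auxiliary problems. It splits at $p=\frac{3n-2}{2n-1}$, and it uses the mixed-norm estimates of [14] and several reverse Hölder inequalities. It then linearizes by a two-scale degenerate/nondegenerate alternative.

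### What is new

Two estimates replace all of these steps.

1. **The obstacle is a measure (Lemma 1).** For energy solutions, the mass of $\operatorname{div}A(Du)$ in $B_{r/2}$ is at most $Cr^{n-1}\mathcal D(r)$. No norm of $u$ enters this bound.
2. **Comparison around a median (Lemma 2).** Let $v$ be the $A$-harmonic replacement of $u$ in a ball. The truncated energy estimate for $u-v$ holds around every level, not only around zero. So it can be used on interior balls, where $Dv$ is bounded. This gives an $L^1$ flux estimate that is already linear in the measure.

The Theorem also strengthens the result of [6]. It allows every $p>1$ and every $\kappa\in(0,1]$. Its conclusions hold in $L^1$ rather than $L^\kappa$, so $x_0$ in (b) is a true Lebesgue point. Section 6 derives the statements of [6] from it. The separate zero-order estimate stated in [6] is not discussed.

Several ingredients are borrowed. The test function in Lemma 1 is familiar from proofs of the Lewy–Stampacchia inequality, where its height $k$ tends to zero. Here $k$ is kept at a scale set by $\omega(r)$. The level-set splitting in Lemma 2 comes from [2], and medians are used similarly for Neumann problems [3]. The use of the flux excess follows [1, 4, 5], and the final summation over scales is standard [9, 10].

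## 2. Standard facts

**Algebra.** It is well known that (1) implies

$$
(A(z)-A(z'))\cdot(z-z')\ge c_0\,|A(z)-A(z')|\,|z-z'| \tag{5}
$$

with $c_0=c_0(n,p,\nu,L)\in(0,1]$, and also

$$
|A(z)-A(z')|\approx(s+|z|+|z'|)^{p-2}|z-z'|,\qquad s^{p-1}+|A(z)|\approx(s+|z|)^{p-1}.
$$

These follow by integrating $\partial A$ along segments; see [1, Section 2]. For $\xi\in\mathbb R^n$ and $t>0$, put

$$
h_\xi(t)=(s^{p-1}+|\xi|+t)^{p'-2}\,t,\qquad h_\xi(0)=0.
$$

Since $(p-1)(p'-2)=2-p$, the two equivalences give

$$
|z-z'|\approx h_{A(z')}\big(|A(z)-A(z')|\big). \tag{6}
$$

The ratio $th_\xi'(t)/h_\xi(t)$ lies between $1$ and $p'-1$. Hence, with $\gamma=\min\{1,p'-1\}$,

$$
(\tau/t)^\gamma\le\frac{h_\xi(\tau)}{h_\xi(t)}\le(\tau/t)^{m-1}\qquad(0<t\le\tau). \tag{7}
$$

If $|A(z')-\xi|\le\tau$, then $h_{A(z')}(\tau)\approx h_\xi(\tau)$. So (6) yields

$$
\text{if }|A(z')-\xi|\le\tau,\text{ then}\quad
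\begin{cases}
|z-z'|\le Ch_\xi(\tau)&\text{when }|A(z)-A(z')|\le\tau,\\[2pt]
|z-z'|\ge c\,h_\xi(\tau)&\text{when }|A(z)-A(z')|\ge\tau.
\end{cases} \tag{8}
$$

**The $C^{1,\alpha}$ estimate.** Let $v\in W^{1,p}(B)$ solve $\operatorname{div}A(Dv)=0$ in a ball $B$. Then $Dv$ is continuous in $B$, and there is $\alpha_0=\alpha_0(n,p,\nu,L)>0$ such that

$$
\operatorname*{osc}_{B_\rho(y)}Dv\le C(\rho/r)^{\alpha_0}\operatorname*{osc}_{B_r(y)}Dv
\qquad(\rho\le r,\ B_r(y)\Subset B).
$$

This is classical [12, 7]; see also [8, Lemma 2.2 and Corollary 2.3]. It is an input in [6] as well.

Let $H=A(Dv)$. By (6) and (7), we have $\operatorname{osc}Dv\approx h_{H(y)}(\operatorname{osc}H)$ on each of these balls centred at $y$. The upper bound in (7) then gives, with $\alpha=\alpha_0/(m-1)$,

$$
\operatorname*{osc}_{B_\rho(y)}H\le C(\rho/r)^{\alpha}\operatorname*{osc}_{B_r(y)}H. \tag{9}
$$

**Comparing constants.** The quasi-triangle inequality and $\|\cdot\|_{\kappa,B}\le\|\cdot\|_{1,B}$ give

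$$
|\xi'-\xi|\le C\|F-\xi\|_{\kappa,B}+C\|F-\xi'\|_{1,B}\qquad(\xi,\xi'\in\mathbb R^n). \tag{10}
$$

## 3. The obstacle is a measure

**Lemma 1.** *Let $u$ be an energy solution with datum $f$. Then $\sigma=-\operatorname{div}F$ is a signed Radon measure in $\Omega$, and for $B_r\subset\Omega$,*

$$
|\sigma|(B_{r/2})\le2\int_{B_r}|f|+Cr^{n-1}\omega(r).
$$

*Proof.* Put $\ell(\phi)=\int F\cdot D\phi-\int f\phi$. By (2), $\ell$ is a nonnegative distribution, hence a Radon measure $\lambda\ge0$, and $\sigma=f+\lambda$. It remains to bound $\lambda(B_{r/2})$. We may assume $\omega(r)<\infty$.

Fix $t>\omega(r)$ and set

$$
\xi=(G)_{B_r},\quad h=h_\xi,\quad k=rh(t),\quad w=u-\psi\ge0,\quad X=|F-G|,\quad Y=|G-\xi|.
$$

Take $\eta\in C_c^\infty(B_r)$ with $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$ and $|D\eta|\le4/r$. Let $j=\lceil1+1/\gamma\rceil$ and

$$
\phi=\eta^j(1-w/k)_+ .
$$

The function $k(\phi-\eta^j)=-\eta^j\min\{w,k\}$ is admissible in (2), so $\ell(\eta^j)\le\ell(\phi)$. Since $\int\xi\cdot D\phi=0$, we obtain

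$$
\lambda(B_{r/2})\le\int_{B_r}|f|+\int_{B_r}(F-\xi)\cdot D\phi. \tag{11}
$$

On $\{w\ge k\}$ we have $D\phi=0$ a.e. On $\{w<k\}$, (5) gives

$$
r(F-\xi)\cdot D\phi\le Z:=4j\,\eta^{j-1}(X+Y)+\eta^j\,(Y-c_0X)\,\frac{|Dw|}{h(t)}.
$$

Let $\tau=t+2Y/c_0$. We claim that $Z\le Ct(\tau/t)^m$ pointwise.

- Where $X\le\tau$, (8) and (7) give $|Dw|\le Ch(\tau)\le Ch(t)(\tau/t)^{m-1}$. Since also $Y\le\tau$, the claim follows.
- Where $X>\tau$, we have $Y\le c_0X/2$. By (8) at level $X$ and by (7), $|Dw|\ge c\,h(X)\ge c\,h(t)(X/t)^\gamma$. Hence
$$
Z\le\eta^{j-1}X\,\big(C-c\,\eta\,(X/t)^\gamma\big).
$$
So either $Z\le0$ or $\eta^{1/\gamma}X\le Ct$. In the second case $Z\le C\eta^{j-1}X\le Ct$, because $j-1\ge1/\gamma$.

Since $\|Y\|_{m,B_r}=\omega(r)<t$, we have $\int_{B_r}(\tau/t)^m\le Cr^n$. Thus the last integral in (11) is at most $Cr^{n-1}t$. Let $t\downarrow\omega(r)$. ∎

## 4. Excess decay for equations

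This section involves no obstacle. Let $B$ be a ball and $u\in W^{1,p}(B)$. Suppose that $\operatorname{div}F$, where $F=A(Du)$, is a measure of total variation $M<\infty$ in $B$. Let $v\in u+W_0^{1,p}(B)$ solve $\operatorname{div}A(Dv)=0$, and put $H=A(Dv)$.

The rescaling $u\mapsto u(y+\rho\,\cdot)/\rho$ leaves $A$ unchanged and replaces $M$ by $\rho^{1-n}M$.

**Lemma 2.** *For every ball $B'=B_\rho(y)\Subset B$,*

$$
\|F-H(y)\|_{1,B'}\le C\operatorname*{osc}_{B'}H+C\rho^{1-n}M.
$$

*Proof.* We may assume $\rho=1$. We may also assume $M>0$, since otherwise $u=v$. Set

$$
w=u-v,\qquad X=|F-H|,\qquad h=h_{H(y)},\qquad \Lambda=\operatorname*{osc}_{B'}H+M.
$$

It suffices to prove $\int_{B'}X\le C\Lambda$.

Let $a$ be a median of $w$ on $B'$, and let $T_k$ denote truncation at $\pm k$. The function $\phi=T_k(w-a)-T_k(-a)$ belongs to $W^{1,p}_0(B)$, and $|\phi|\le2k$. It is a $W^{1,p}$ limit of $C_c^\infty(B)$ functions with the same bound, so $\int_B(F-H)\cdot D\phi\le2kM$. By (5),

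$$
\int_{B\cap\{|w-a|<k\}}X\,|Dw|\le CkM\qquad\text{for all }k>0. \tag{12}
$$

From now on all sets and integrals are taken in $B'$. There, (8) applies to $z=Du$, $z'=Dv$ and $\xi=H(y)$ at every level $\tau\ge\Lambda$.

Let $\delta=1/(3n)$ and $N=1/(\gamma\delta)$. For $t\ge1$, choose

$$
\tau=\Lambda t^{1-2\delta},\qquad k=h(\Lambda t^{1-\delta}).
$$

By (7),

$$
h(\tau)/k\le t^{-1/N},\qquad k/h(\Lambda t)\le t^{-1/N}. \tag{13}
$$

*The set $\{|w-a|<k\}$.* Where $X>\Lambda t$, we have $|Dw|\ge c\,h(\Lambda t)$. So (12) and (13) give

$$
\big|\{X>\Lambda t,\ |w-a|<k\}\big|\le\frac{CkM}{\Lambda t\,h(\Lambda t)}\le Ct^{-1-1/N}. \tag{14}
$$

*The set $\{|w-a|\ge k\}$.* Let $\zeta=T_k(w-a)/k$, $g=|\zeta|^{N-1}\zeta$ and $J=\|g\|_{L^{n/(n-1)}(B')}$. Then $|g|\le1$, and $0$ is a median of $g$. The Sobolev–Poincaré inequality gives

$$
J\le C\int|Dg|\le\frac Ck\int_{\{|w-a|<k\}}|g|^{1-1/N}|Dw|.
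$$

Where $X\le\tau$, use $|Dw|\le Ch(\tau)$, (13) and Hölder's inequality. Where $X>\tau$, use $|Dw|\le X|Dw|/\tau$ and (12). This gives

$$
J\le Ct^{-1/N}J^{1-1/N}+CM/\tau\le\tfrac12J+Ct^{-1}+Ct^{2\delta-1},
$$

by Young's inequality. Thus $J\le Ct^{2\delta-1}$. Now $|g|=1$ on $\{|w-a|\ge k\}$, and

$$
(1-2\delta)\frac n{n-1}=\frac{1-2\delta}{1-3\delta}\ge1+\delta\ge1+\frac1N.
$$

Therefore

$$
\big|\{|w-a|\ge k\}\big|\le J^{n/(n-1)}\le Ct^{-1-1/N}. \tag{15}
$$

By (14) and (15), $|\{X>\Lambda t\}|\le Ct^{-1-1/N}$ for all $t\ge1$. Integrating in $t$ gives $\int_{B'}X\le C\Lambda$. ∎

**Lemma 3.** *Let $B=B_r$. For $0<\theta\le1/4$ and $\xi\in\mathbb R^n$,*

$$
E(\theta r)\le C\theta^\alpha\|F-\xi\|_{\kappa,B_r}+C(\theta r)^{1-n}M.
$$

*Proof.* We may assume $r=1$ and $x_0=0$. Put

$$
\beta=n/\kappa,\qquad Q=\|F-\xi\|_{\kappa,B_1}+M,\qquad
S=\sup_{y\in B_{1/2}}\big(\tfrac12-|y|\big)^\beta|H(y)-\xi|.
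$$

Since $H$ is continuous in $B_1$, $S$ is finite. We first show that $S\le CQ$.

Let $y\in B_{1/2}$, $d=\frac12-|y|$ and $\rho=\varepsilon d$, where $0<\varepsilon\le\frac12$. On $B_{d/2}(y)$ we have $|H-\xi|\le(d/2)^{-\beta}S$. So (9) gives $\operatorname{osc}_{B_\rho(y)}H\le C\varepsilon^\alpha d^{-\beta}S$. By (10), Lemma 2 and $\rho^{1-n}\le\rho^{-\beta}$,

$$
|H(y)-\xi|\le C\|F-\xi\|_{\kappa,B_\rho(y)}+C\|F-H(y)\|_{1,B_\rho(y)}
\le C\rho^{-\beta}Q+C\varepsilon^\alpha d^{-\beta}S.
$$

Multiplying by $d^\beta$ and taking the supremum yields $S\le C\varepsilon^{-\beta}Q+C\varepsilon^\alpha S$. A small fixed $\varepsilon$ gives $S\le CQ$.

Hence $\operatorname{osc}_{B_{1/4}}H\le CQ$, and (9) gives $\operatorname{osc}_{B_\theta}H\le C\theta^\alpha Q$. By Lemma 2 again,

$$
E(\theta)\le2\|F-H(0)\|_{1,B_\theta}\le C\theta^\alpha Q+C\theta^{1-n}M.
$$

This proves the lemma. ∎

## 5. Proof of the Theorem

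**The decay inequality.** Let $u_i,f_i$ be as in (3), and let $0<r\le R$. Put $F_i=A(Du_i)$ and let $E_i$ be its excess. Apply Lemma 3 to $u_i$ in $B_{r/2}$, and bound $M$ by Lemma 1. For a small fixed $\theta=\theta(n,p,\nu,L,\kappa)\le1/8$ and all $\xi\in\mathbb R^n$, we get

$$
E_i(\theta r)\le\tfrac12\|F_i-\xi\|_{\kappa,B_r}+Cr^{1-n}\int_{B_r}|f_i|+C\omega(r).
$$

By (1) and (3), the $F_i$ are equi-integrable and converge to $F$ in measure, hence in $L^1(\Omega)$. So the inequality passes to the limit, with $|\mu|(\overline{B_r})$ in place of $\int_{B_r}|f_i|$. Applying it with radii increasing to $r$ replaces the closed ball by the open one. Thus

$$
E(\theta r)\le\tfrac12\|F-\xi\|_{\kappa,B_r}+C\mathcal D(r)\qquad(0<r\le R,\ \xi\in\mathbb R^n). \tag{16}
$$

The choice $\xi=(F)_{B_r}$ gives

$$
E(\theta r)\le\tfrac12E(r)+C\mathcal D(r). \tag{17}
$$

Note also that $E$ is continuous on $(0,R]$.

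**Proof of (a).** Given $\varepsilon>0$, choose $r_*\le R$ with $\mathcal D\le\varepsilon$ on $(0,r_*]$. Iterating (17) gives

$$
E(\theta^lr)\le2^{-l}\max_{[\theta r_*,r_*]}E+2C\varepsilon\qquad(r\in[\theta r_*,r_*],\ l\in\mathbb N).
$$

So $\limsup_{r\to0}E(r)\le2C\varepsilon$, and $\varepsilon$ is arbitrary.

**Proof of (b).** Fix $\xi$ and let $K=\|F-\xi\|_{\kappa,B_R}+\int_0^R\mathcal D(r)\,dr/r$. Integrate (17) over $(\varepsilon,\theta R)$ and (16) over $(\theta R,R)$, both against $dr/r$. On the second interval, $\|F-\xi\|_{\kappa,B_r}\le\theta^{-n/\kappa}K$. Adding the results gives

$$
\int_{\theta\varepsilon}^{\theta R}E(r)\frac{dr}r\le\frac12\int_\varepsilon^{\theta R}E(r)\frac{dr}r+CK.
$$

Absorb the integral on the right and let $\varepsilon\to0$. Then $\int_0^{\theta R}E(r)\,dr/r\le CK$.

Let $r_l=2^{-l}\theta R$. Since $E(r_l)\le2^{n+1}E(r)$ for $r\in[r_l,2r_l]$, we get $\sum_{l\ge1}E(r_l)\le CK$. Also,

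$$
|(F)_{B_{r_{l+1}}}-(F)_{B_{r_l}}|\le2^nE(r_l).
$$

So these means converge to some $F_0$, and

$$
\|F-F_0\|_{1,B_{r_l}}\le C\sum_{j\ge l}E(r_j)\qquad(l\ge1).
$$

The right side tends to $0$, and passing to intermediate radii costs only a factor $2^n$. Hence $\|F-F_0\|_{1,B_r}\to0$. For $l=1$ the right side is at most $CK$, so (10) on $B_{r_1}$ gives $|F_0-\xi|\le CK$. This is (4). ∎

## 6. The statements of Byun, Song and Youn

Let $1<p\le2-1/n$ and $\kappa=(p-1)^2/2$. Then $m=p'$, and all constants depend only on $n,p,\nu,L$. The obstacle term in [6] is

$$
\widetilde\omega(r)=\Big(\frac1{|B_r|}\int_{B_r}\varphi^*\big(|G-(G)_{B_r}|\big)\Big)^{1/p'},
$$

where $\varphi^*$ is the convex conjugate of $\varphi(t)=(s+t)^{p-2}t^2$. Since $\varphi(t)\le t^p$, we have $\varphi^*(t)\ge ct^{p'}$. Thus $\omega\le C\widetilde\omega$, and the hypotheses of [6] imply ours.

Let $\mathcal P_r$ be any minimizer of $\xi\mapsto\|F-\xi\|_{\kappa,B_r}$.

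- If $r^{1-n}|\mu|(B_r)+\widetilde\omega(r)\to0$, then $\|F-\mathcal P_r\|_{\kappa,B_r}\le E(r)\to0$ by (a).

- Suppose that $B_{2R}\subset\Omega$ and $\Pi:=\mathbf I_1^\mu(x_0,2R)+\int_0^{2R}\widetilde\omega(r)\,dr/r<\infty$. By (b) and (10), $|\mathcal P_r-F_0|\le C\|F-F_0\|_{1,B_r}\to0$. Estimate (4) on $B_{2R}$ with $\xi=\mathcal P_{2R}$ gives
$$
|F_0-\mathcal P_{2R}|\le C\|F-\mathcal P_{2R}\|_{\kappa,B_{2R}}+C\,\Pi. \tag{18}
$$

- If in addition $x_0$ is a Lebesgue point of $F$, then $F_0=F(x_0)$.

These are the three assertions of [6, Theorem 1.3]. Taking $\xi=0$ instead gives, at every Lebesgue point,

$$
|A(Du)(x_0)|\le C\|A(Du)\|_{\kappa,B_{2R}}+C\,\Pi,
$$

which is trivial when $\Pi=\infty$. This is [6, Theorem 1.2].

**A misprint.** In the arXiv version of [6], the display corresponding to (18) omits the term $\mathbf I_1^\mu(x_0,2R)$. The term appears in the proof given there, and it is necessary. To see this, take $A(z)=|z|^{p-2}z$ and $\psi=0$ on the unit ball. Let $u\ge0$ be the radial solution with zero boundary values and datum $\mu=n\varepsilon^{-n}\mathbf 1_{\{|x|<\varepsilon\}}$. Then $\widetilde\omega=0$, and $F=-x/\max\{|x|,\varepsilon\}^n$ is bounded in $L^1$ uniformly in $\varepsilon$. But $|F(x_0)|=\varepsilon^{1-n}$ when $|x_0|=\varepsilon$.
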